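\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\mle}{\hat\vartheta}
\newcommand{\OP}{O_{\Pb}}

\begin{document}

\title{A short proof for two ADF goodness-of-fit tests\\ for perturbed dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kutoyants (2015) proposed two asymptotically distribution-free tests for the parametric form of the trend of a diffusion with small noise. We derive the limits of both statistics from one elementary inequality, which bounds the It\^o integrals of all smooth functions of the observations by a single random constant. The theorem on the first test is proved as stated. The theorem on the second test is false as stated, because the statistic can be infinite. We prove it under the original conditions, in every dimension, after adding an explicit threshold to a matrix inversion.
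\end{abstract}

\section{Introduction}

A path $X=(X_t,\,0\le t\le T)$ of a diffusion process is observed. Its diffusion coefficient and its nonrandom initial value are known, and we wish to test the hypothesis
\begin{equation}\label{model}
\mathcal H_0:\qquad \mathrm dX_t=S(\vt,t,X_t)\dd t+\e\sigma(t,X_t)\dd W_t,\qquad X_0=x_0,
\end{equation}
for some $\vt\in\Theta$. Here $W$ is a Wiener process, $S$ and $\sigma$ are given smooth functions, $\Theta\subset\RR^d$ is open and bounded, and $\e\to0$. A test belongs to the class $\mathcal K_\alpha$ if its rejection probability tends to $\alpha\in(0,1)$ for every $\vt\in\Theta$. It is \emph{asymptotically distribution-free} (ADF) if the limit law of its statistic under $\mathcal H_0$ is the same for all $S$, $\sigma$ and $\vt$.

The difficulty is familiar from i.i.d.\ samples. Once a parameter is estimated, the limit of the Cram\'er--von Mises statistic depends on the model (Darling \cite{Dar}). Khmaladze \cite{Kh} removed this dependence by transforming the limit process into a Wiener process. For the model \eqref{model}, Kutoyants \cite{K15} constructed two tests. The first, for $d=1$, uses a change of time. The second, for any $d$, uses Khmaladze's transformation. Related tests appear in Kleptsyna and Kutoyants \cite{KK} for ergodic diffusions, in Kutoyants \cite{K14} for score-function processes, and in Ben Abdeddaiem \cite{BA} for a minimum distance estimator.

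Both statistics of \cite{K15} contain an It\^o integral whose integrand depends on the maximum likelihood estimator (MLE). In \cite{K15} this integral is written in pathwise form and expanded in the parameter, once for each test. That proof quotes the stochastic expansion of the MLE and Khmaladze's lemma. For the second test it also passes through finite-dimensional convergence and moment estimates. The paper \cite{K14} either refers to the same calculation or changes the statistic by using a preliminary estimator.

We replace the calculation by one observation (Lemma~\ref{L1}): the map
\[
f\longmapsto\int_0^tf(s,X_s)\sigma(s,X_s)\dd W_s
\]
is, path by path, a bounded linear functional on $C^1$, and its norm stays bounded in probability as $\e\to0$. So $f$ may depend on the whole path. This gives the consistency and the expansion of the MLE, together with the uniform limits of all the processes involved (Lemma~\ref{L2}). The limit laws are then identified by two covariance computations. No result of \cite{K15} and no estimation theory is assumed. The outcome is as follows.
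\begin{itemize}
\item Theorem 1 of \cite{K15}, on the first test, is proved as stated (Theorem~\ref{T1}).
\item Theorem 3 of \cite{K15}, on the second test, \emph{is false as stated} (Section~\ref{S4}). We prove it under the same conditions with one change: a matrix is treated as degenerate when its least eigenvalue is below a threshold such as $\e^{1/3}$, rather than only when that eigenvalue is zero (Theorem~\ref{T2}(a)).
\item The unchanged process converges on every interval $[0,T-\nu]$, and the unchanged test is valid if $d=1$ and $\partial S/\partial\vt$ does not vanish at the end of the limit path (Theorem~\ref{T2}(b)).
\end{itemize}
The power of the tests (Theorem 2 of \cite{K15}) is not studied here.

Several ingredients are known. The pathwise form of the integral, and the chain-rule identity behind Lemma~\ref{L1}, occur in \cite{K15}. Viewing a stochastic integral as a random linear functional is the idea of stochastic currents (Flandoli et al.\ \cite{FGGT}), and pathwise stability of the MLE is studied by Diehl, Friz and Mai \cite{DFM}. Lemma~\ref{L3} is due to Khmaladze \cite{Kh}. We check it by the covariance computation familiar from recursive residuals (cf.\ \cite{BDE,STZ}); a longer proof, through a Fredholm equation, is in \cite{KK}. Stopping the transformation before the end point is a customary device; see Khmaladze and Koul \cite{KhK}.

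\section{Auxiliary results}

Throughout, $\mathcal H_0$ holds, $\vt$ is the true value and $z\in\Theta$ is a running parameter. A dot denotes the gradient in the parameter, $f'$ and $f'_t$ are the derivatives in space and time, and $*$ is transposition. Let $x_t(z)$ solve $\mathrm dx_t/\mathrm dt=S(z,t,x_t)$ with initial value $x_0$. Put $x_t=x_t(\vt)$ and
\[
h(t)=\frac{\dot S(\vt,t,x_t)}{\sigma(t,x_t)},\qquad \II(\vt)=\int_0^Th(t)h(t)^*\dd t .
\]
We work under the conditions of \cite{K15}.

\smallskip
$\mathcal C1$. \emph{$S$ and $\sigma$ are Lipschitz and of linear growth in $x$, uniformly in the other variables.}

$\mathcal C2$. \emph{$\sigma^2$ is bounded away from zero.}

$\mathcal C3$. \emph{The derivatives $S',S'',\sigma',\sigma'',\dot S,\ddot S$ are continuous and bounded. For every $\vt\in\Theta$ the matrix $\II(\vt)$ is non-degenerate and, for every $\nu>0$,}
\[
\inf_{|z-\vt|>\nu}G(z)>0,\qquad G(z)=\int_0^T\Bigl(\frac{S(z,t,x_t)-S(\vt,t,x_t)}{\sigma(t,x_t)}\Bigr)^2\dd t .
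\]

$\mathcal C4$. \emph{The derivatives $S'_t,\dot S'_t,\sigma'_t$ are continuous and bounded.}

\smallskip
In \cite{K15} the two non-degeneracy requirements of $\mathcal C3$ are also uniform in $\vt$, which we do not need. Of the general smoothness of $S$ we use one further fact, the continuity of $\dot S'$. It is needed in \cite{K15} as well, to apply It\^o's formula. Theorem 3 of \cite{K15} does not list $\mathcal C1$, but $\Theta$ is taken convex in that section, and then $\mathcal C1$ follows from $\mathcal C3$ and $\mathcal C4$.

Gronwall's lemma and Doob's inequality give, for $z$ near $\vt$,
\begin{equation}\label{gron}
\Ex\max_t|X_t-x_t|^2\le C\e^2,\qquad \max_t|x_t(z)-x_t|\le C|z-\vt| .
\end{equation}
We write $\xi=\OP(a_\e)$ if $\xi/a_\e$ is bounded in probability. For processes, such bounds are uniform in time. Limits of random variables are limits in probability, and events whose probability tends to zero are discarded. In particular, we work on the event
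\[
A_\e=\{\max\nolimits_t|X_t-x_t|\le1\}.
\]
Functions of time and space whose arguments are omitted are evaluated at $(s,X_s)$. Finally, $S_z=S(z,\cdot,\cdot)$ and $g_z=\dot S(z,\cdot,\cdot)/\sigma^2$.

For $f\in C^1([0,T]\times\RR)$, scalar or vector-valued, and a continuous path $y$ starting at $x_0$, put
\[
\Lambda_t(f,y)=\int_{x_0}^{y_t}f(t,v)\dd v-\int_0^t\!\!\int_{x_0}^{y_s}f'_s(s,v)\dd v\dd s ,
\]
and define
\[
Z_t(f)=\frac1\e\Bigl[\Lambda_t(f,X)-\int_0^tfS_\vt\dd s\Bigr]-\frac\e2\int_0^t\sigma^2f'\dd s .
\]
This expression is linear in $f$ and contains no stochastic integral. Let $\|f\|$ be the maximum of $|f|+|f'|+|f'_t|$ over $[0,T]\times[-m,m]$, where $m=1+\max_t|x_t|$.

\begin{lemma}\label{L1}
\emph{(a)} For each fixed $f$, almost surely, $Z_t(f)=\int_0^tf\sigma\dd W_s$ for all $t$.

\emph{(b)} There is $\eta_\e=\OP(1)$ such that on $A_\e$, for all $f$ simultaneously,
\[
\max_t|Z_t(f)|\le\eta_\e\|f\| .
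\]
\end{lemma}

\begin{proof}
Part (a) is It\^o's formula for the function $(t,y)\mapsto\int_{x_0}^yf(t,v)\dd v$. The ordinary chain rule for the same function gives $\Lambda_t(f,x)=\int_0^t(fS_\vt)(s,x_s)\dd s$. Subtracting this identity, we see that the square bracket in $Z_t(f)$ equals
\[
\int_{x_t}^{X_t}f(t,v)\dd v-\int_0^t\!\!\int_{x_s}^{X_s}f'_s(s,v)\dd v\dd s-\int_0^t\bigl[(fS_\vt)(s,X_s)-(fS_\vt)(s,x_s)\bigr]\dd s .
\]
On $A_\e$ each term is at most $C\|f\|\max_t|X_t-x_t|$ in absolute value. So we may take $\eta_\e=C(\e+\e^{-1}\max_t|X_t-x_t|)$, which is $\OP(1)$ by \eqref{gron}.
\end{proof}

The MLE $\mle$ is a measurable maximizer of the version, continuous in $z$, of the likelihood
\[
L(z)=\exp\Bigl\{\frac1{\e^2}\int_0^T\frac{S_z}{\sigma^2}\dd X_s-\frac1{2\e^2}\int_0^T\frac{S_z^2}{\sigma^2}\dd s\Bigr\}.
\]
The two tests are built from the statistics
\begin{align*}
h_\e(t)&=\frac{\dot S(\mle,t,X_t)}{\sigma(t,X_t)},\qquad
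D(t)=S\bigl(\mle,t,x_t(\mle)\bigr)+S'(\mle,t,X_t)\bigl(X_t-x_t(\mle)\bigr),\\
U_\e(t)&=\int_0^t\frac{\mathrm dX_s-D(s)\dd s}{\e\sigma(s,X_s)},\qquad
K_\e(t)=\frac1\e\Bigl[\Lambda_t(g_{\mle},X)-\int_0^tg_{\mle}\,D(s)\dd s\Bigr].
\end{align*}
The last bracket is the difference $R-Q$ of \cite{K15}, without the normalizing factor $\II(\mle)^{-1/2}$ that is attached to it there for the first test. The limits will be expressed through $\zeta=\II(\vt)^{-1}\int_0^Th\dd W$ and
\[
U(t)=W_t-\int_0^th(s)^*\zeta\dd s,\qquad K(t)=\int_0^th\dd W-\int_0^th(s)h(s)^*\zeta\dd s .
\]
The errors will be measured by
\[
r_\e=\e+\max_t|Z_t(g_{\mle}-g_\vt)| .
\]

\begin{lemma}\label{L2}
Under $\mathcal C1$--$\mathcal C4$ we have $r_\e\to0$, $\e^{-1}(\mle-\vt)=\zeta+\OP(r_\e)$, and
\[
h_\e=h+\OP(\e),\qquad U_\e=U+\OP(r_\e),\qquad K_\e=K+\OP(r_\e).
\]
\end{lemma}

\begin{proof}
\emph{Consistency.} By \eqref{model} and Lemma~\ref{L1}(a), the continuous version of the likelihood satisfies
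\begin{equation}\label{lik}
\e^2\ln\frac{L(z)}{L(\vt)}=\e Z_T\Bigl(\frac{S_z-S_\vt}{\sigma^2}\Bigr)-\frac12\int_0^T\Bigl(\frac{S_z-S_\vt}{\sigma}\Bigr)^2\dd s .
\end{equation}
The norms $\|S_z/\sigma^2\|$ are bounded uniformly in $z$. By Lemma~\ref{L1}(b) and \eqref{gron}, the right side is therefore $-G(z)/2+\OP(\e)$, uniformly in $z\in\Theta$. By $\mathcal C3$, with probability tending to one, $L(z)<L(\vt)$ for all $z$ outside any given small closed ball around $\vt$. Hence the maximum is attained in that ball, and $\mle\to\vt$.

\emph{The stochastic integral.} The map $z\mapsto g_z$ is continuous in the norm $\|\cdot\|$, so Lemma~\ref{L1}(b) gives
\[
r_\e\le\e+\eta_\e\|g_{\mle}-g_\vt\|\to0 .
\]
By Lemma~\ref{L1}(a), $Z_t(g_\vt)-\int_0^th\dd W$ is the It\^o integral of $g_\vt\sigma-h$. Until $|X_s-x_s|$ first exceeds $1$, this integrand is bounded by $C|X_s-x_s|$. Doob's inequality and \eqref{gron} show that the integral is $\OP(\e)$. Thus
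\begin{equation}\label{Z}
Z_t(g_{\mle})=\int_0^th\dd W+\OP(r_\e).
\end{equation}

\emph{The estimator.} The map $z\mapsto S_z/\sigma^2$ is differentiable in the norm $\|\cdot\|$, with gradient $g_z$, and $Z_T$ is a bounded linear functional. Differentiating \eqref{lik} at its maximum gives
\begin{equation}\label{score}
Z_T(g_{\mle})=\int_0^Th_\e(s)\,\frac{S_{\mle}-S_\vt}{\e\sigma}\dd s .
\end{equation}
Put $u_\e=\e^{-1}(\mle-\vt)$ and $\rho_\e=\e+|\mle-\vt|$. Since $\dot S$ is locally Lipschitz in the parameter and in space,
\begin{equation}\label{taylor}
h_\e=h+\OP(\rho_\e),\qquad \frac{S_{\mle}-S_\vt}{\e\sigma}=\bigl(h+\OP(\rho_\e)\bigr)^*u_\e .
\end{equation}
So \eqref{score} reads
\[
\II(\vt)\zeta+\OP(r_\e)=\bigl(\II(\vt)+\OP(\rho_\e)\bigr)u_\e .
\]
As $\rho_\e\to0$ and $\II(\vt)$ is invertible, $u_\e=\OP(1)$. Then $\rho_\e=\OP(\e)$, and the same equation gives $u_\e=\zeta+\OP(r_\e)$.

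\emph{The processes.} By \eqref{gron} we now have $X_s-x_s(\mle)=\OP(\e)$. Since $S''$ is bounded, $D(s)=S(\mle,s,X_s)+\OP(\e^2)$. With \eqref{taylor} this yields
\[
b_\e(s):=\frac{D(s)-S(\vt,s,X_s)}{\e\sigma(s,X_s)}=h(s)^*\zeta+\OP(r_\e).
\]
Directly from the definitions, $U_\e(t)=W_t-\int_0^tb_\e\dd s$ and
\begin{equation}\label{K}
K_\e(t)=Z_t(g_{\mle})-\int_0^th_\e b_\e\dd s+\frac\e2\int_0^t\sigma^2g'_{\mle}\dd s .
\end{equation}
The last term is $\OP(\e)$. Inserting \eqref{Z} and the expansions of $h_\e$ and $b_\e$ completes the proof.
\end{proof}

\section{Main results}

The two limit laws are those of
\[
\delta=\int_0^1B(s)^2\dd s,\qquad \Delta=\int_0^1\tilde w(s)^2\dd s,
\]
where $B$ is a Brownian bridge and $\tilde w$ is a Wiener process. Each variable is a sum of independent $\chi^2$ variables with positive weights, so its law has no atoms. Define $d_\alpha$ and $c_\alpha$ by $\Pb(\delta>d_\alpha)=\Pb(\Delta>c_\alpha)=\alpha$. To show that a test with one of these critical values is ADF and belongs to $\mathcal K_\alpha$, it then suffices to prove that its statistic converges in law to $\delta$ or $\Delta$, respectively.

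\subsection{First test}

Let $d=1$. In our notation the first statistic of \cite{K15} is
\[
\delta_\e=\II(\mle)^{-2}\int_0^TK_\e(t)^2h_\e(t)^2\dd t .
\]

\begin{theorem}\label{T1}
Under $\mathcal C1$--$\mathcal C4$, the test $\hat\psi_\e=\one_{\{\delta_\e>d_\alpha\}}$ is ADF and belongs to $\mathcal K_\alpha$.
\end{theorem}

\begin{proof}
Put $a(t)=\II(\vt)^{-1}\int_0^th^2\dd s$. This function is nondecreasing, with $a(0)=0$ and $a(T)=1$. By Lemma~\ref{L2} and the continuity of $\II(\cdot)$,
\[
\delta_\e\longrightarrow\int_0^T\frac{K(t)^2}{\II(\vt)}\dd a(t),\qquad K(t)=\int_0^th\dd W-a(t)\int_0^Th\dd W .
\]
The centred Gaussian process $\II(\vt)^{-1/2}K$ has covariance $a(s\wedge t)-a(s)a(t)$, so it has the law of $B(a(\cdot))$. The limit is therefore distributed as $\int_0^TB(a(t))^2\dd a(t)=\delta$.
\end{proof}

\subsection{Second test}

Now $d$ is arbitrary. Put
\[
N(t)=\int_t^Th(s)h(s)^*\dd s,\qquad N_\e(t)=\int_t^Th_\e(s)h_\e(s)^*\dd s,
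\]
and let $\lambda(t)$ and $\lambda_\e(t)$ be the least eigenvalues of these matrices. Both are continuous and nonincreasing, and both vanish at $T$.

\begin{lemma}[Khmaladze]\label{L3}
Suppose that $N(t)$ is non-degenerate for all $t<T$. Then
\[
w(t)=U(t)+\int_0^tp(s)\dd s,\qquad p=h^*N^{-1}K,
\]
is a Wiener process on $[0,T)$. In particular, it extends continuously to $[0,T]$.
\end{lemma}

\begin{proof}
We have $K(s)=N(s)\zeta-\int_s^Th\dd W$. Hence $\zeta$ cancels, and
\[
w(t)=W_t-\int_0^th(s)^*\beta(s)\dd s,\qquad \beta(s)=N(s)^{-1}\int_s^Th\dd W .
\]
This is a continuous centred Gaussian process. Put $k(s,v)=h(s)^*N(s\wedge v)^{-1}h(v)$, a symmetric function. By the It\^o isometry,
\[
\Ex\bigl[h(s)^*\beta(s)\;h(v)^*\beta(v)\bigr]=k(s,v),\qquad
\Ex\bigl[W_t\,h(s)^*\beta(s)\bigr]=\int_0^tk(s,v)\one_{\{s<v\}}\dd v .
\]
Therefore
\[
\Ex\,w(t)w(t')=t\wedge t'+\int_0^t\!\!\int_0^{t'}k(s,v)\bigl(1-\one_{\{s<v\}}-\one_{\{v<s\}}\bigr)\dd v\dd s=t\wedge t' .\qedhere
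\]
\end{proof}

For a threshold $\kappa\ge0$, define
\[
p_\e(s)=\begin{cases}h_\e(s)^*N_\e(s)^{-1}K_\e(s),&\lambda_\e(s)>\kappa,\\ 0,&\lambda_\e(s)\le\kappa,\end{cases}
\]
and
\[
W_\e(t)=U_\e(t)+\int_0^tp_\e(s)\dd s,\qquad \Delta_\e=\frac1{T^2}\int_0^TW_\e(t)^2\dd t .
\]
The second statistic of \cite{K15} is $\Delta_\e$ with $\kappa=0$.

\begin{theorem}\label{T2}
Let $\mathcal C1$--$\mathcal C4$ hold, and let $N(t)$ be non-degenerate for all $t<T$ and all $\vt\in\Theta$. Put $\hat\Psi_\e=\one_{\{\Delta_\e>c_\alpha\}}$.

\emph{(a)} Let $\kappa=\kappa_\e$ be nonrandom, with $\kappa_\e\to0$ and $\kappa_\e/\sqrt\e\to\infty$; for instance, $\kappa_\e=\e^{1/3}$. Then $\max_{t\le T}|W_\e(t)-w(t)|\to0$, and the test $\hat\Psi_\e$ is ADF and belongs to $\mathcal K_\alpha$.

\emph{(b)} Let $\kappa=0$. Then $\max_{t\le T-\nu}|W_\e(t)-w(t)|\to0$ for every $\nu\in(0,T)$. If moreover $d=1$ and $h(T)\ne0$ for all $\vt\in\Theta$, then $\hat\Psi_\e$ is ADF and belongs to $\mathcal K_\alpha$.
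\end{theorem}

\begin{proof}
By scaling, $T^{-2}\int_0^Tw^2\dd t$ has the law of $\Delta$. The assertions about the test will thus follow from $W_\e\to w$ in $L^2[0,T]$. By Lemma~\ref{L2}, in the operator norm,
\begin{equation}\label{eig}
|\lambda_\e(s)-\lambda(s)|\le|N_\e(s)-N(s)|\le\OP(\e)\,(T-s).
\end{equation}
Using $N_\e^{-1}-N^{-1}=N_\e^{-1}(N-N_\e)N^{-1}$ and Lemma~\ref{L2} again, we obtain
\begin{equation}\label{main}
|p_\e(s)-p(s)|\le\OP(1)\Bigl(\frac{r_\e}{\lambda_\e(s)}+\frac{\e\,(T-s)}{\lambda_\e(s)\lambda(s)}\Bigr)\qquad\text{whenever }\lambda_\e(s)>\kappa,
\end{equation}
where the factor $\OP(1)$ does not depend on $s$. Both parts follow from this bound.

\smallskip
(a) We first check that $r_\e=\OP(\sqrt\e)$. If $S$ has continuous third derivatives, Lemma~\ref{L1}(b) gives $r_\e=\OP(\e)$ at once. In general we use Kolmogorov's criterion \cite[Theorem I.2.1 and its proof]{RY}: if a continuous Banach-valued random field $Y$ on a cube in $\RR^d$ satisfies
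\[
\Ex|Y(z)-Y(z')|^q\le c\,|z-z'|^q
\]
and $0<\gamma<1-d/q$, then the $q$th moment of its $\gamma$-H\"older constant is bounded in terms of $c$, $q$, $\gamma$ and the cube. Take $Y(z)=(Z_t(g_z))_{t\le T}$, with the uniform norm, on a closed cube in $\Theta$ centred at $\vt$. This field is continuous by its definition. Since $\ddot S$ and $1/\sigma$ are bounded, Lemma~\ref{L1}(a) and the Burkholder--Davis--Gundy inequality give the moment bound, with $c$ independent of $\e$. Choosing $q=3d$ and $\gamma=1/2$, we get
\[
r_\e\le\e+\OP(1)\,|\mle-\vt|^{1/2}=\OP(\sqrt\e).
\]

Let $\tau=\min\{s:\lambda_\e(s)\le\kappa_\e\}$. Then $\tau<T$, and $p_\e=0$ on $[\tau,T]$. Also $\tau\to T$, because $\lambda_\e(t)\to\lambda(t)>0$ for each $t<T$. For $s<\tau$ we have $\lambda_\e(s)>\kappa_\e$. By \eqref{eig}, with probability tending to one, $\lambda(s)\ge\kappa_\e/2$ for all these $s$. So \eqref{main} gives
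\[
\int_0^\tau|p_\e-p|\dd s=\OP\Bigl(\frac{\sqrt\e}{\kappa_\e}+\frac{\e}{\kappa_\e^2}\Bigr)\longrightarrow0 .
\]
Now
\[
W_\e(t)-w(t)=\bigl[U_\e(t)-U(t)\bigr]+\int_0^{t\wedge\tau}(p_\e-p)\dd s-\bigl[(w-U)(t)-(w-U)(t\wedge\tau)\bigr].
\]
The first two terms tend to zero uniformly in $t$. So does the third, since $w-U$ is continuous on $[0,T]$ and $\tau\to T$.

\smallskip
(b) On $[0,T-\nu]$ the function $\lambda$ is bounded below by a positive constant. By \eqref{eig}, so is $\lambda_\e$, with probability tending to one. Then \eqref{main} gives $W_\e-w=\OP(r_\e)$ on this interval.

If $d=1$ and $h(T)\ne0$, then $N(s)/(T-s)$ is positive and continuous on $[0,T)$ and tends to $h(T)^2$. Hence $\lambda(s)\ge c\,(T-s)$ for some $c>0$. By \eqref{eig}, with probability tending to one, $\lambda_\e(s)\ge c\,(T-s)/2$ for all $s$. The bound \eqref{main} becomes $\OP(r_\e)/(T-s)$, and so
\[
|W_\e(t)-w(t)|\le\OP(r_\e)\Bigl(1+\ln\frac{T}{T-t}\Bigr),\qquad t<T .
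\]
The logarithm is square integrable and $r_\e\to0$. Thus $W_\e\to w$ in $L^2[0,T]$.
\end{proof}

\section{Examples}\label{S4}

The following examples show that Theorem~\ref{T2}(a) fails for $\kappa=0$. In the limit, the singularity of $N^{-1}$ at $T$ is compensated by the equality $K(T)=0$. For fixed $\e$ the value $K_\e(T)$ is small but need not be zero.

\begin{example}
Let $T=1$, $x_0=0$, $\Theta=(1,2)$ and
\[
S(\vt,t,x)=1+\vt(1-t),\qquad \sigma(t,x)=2+\tanh x .
\]
These functions are smooth and positive, with $1<\sigma<3$ and $\sigma'>0$. Moreover $G(z)\ge(z-\vt)^2/27$ and $N(t)\ge(1-t)^3/27$ for all $\vt$. So every assumption of Theorem 3 of \cite{K15} holds, including the uniform ones.

Consider the event on which the likelihood equation \eqref{score} holds; its probability tends to one. Since $S$ does not depend on $x$, we have $D(s)=S(\mle,s,X_s)$. The first two terms of \eqref{K} then cancel at $t=1$, which leaves
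\[
K_\e(1)=\frac\e2\int_0^1\sigma^2g'_{\mle}\dd s=-\e\int_0^1(1-s)\frac{\sigma'}{\sigma}\dd s<0 .
\]
Further, $h_\e(s)\ge(1-s)/3$ and $0<N_\e(s)\le(1-s)^3/3$, so $h_\e(s)/N_\e(s)\ge(1-s)^{-2}$. Take $\kappa=0$. Since $K_\e$ is continuous, for $s$ close to $1$ we have
\[
p_\e(s)\le-\frac{|K_\e(1)|}{2(1-s)^2}.
\]
Hence $|W_\e(t)|$ grows at least like a positive multiple of $(1-t)^{-1}$, and $\Delta_\e=\infty$. The test with $\kappa=0$ therefore rejects the true hypothesis with probability tending to one.

The step of \cite{K15} that fails is the last one, where $\int_{T-\nu}^T\Ex W_\e(t)^2\dd t$ is asserted, without a detailed proof, to be small.
\end{example}

\begin{example}
For $d=2$ the same happens even when $\dot S$ has no zeros. Keep $T$, $x_0$ and $\sigma$, and take $S(\vt,t,x)=\vt_1+\vt_2(1-t)$ on $\Theta=(1,2)^2$. The assumptions hold because $1$ and $1-t$ are linearly independent on every interval. As before, with probability tending to one, the second coordinate of $K_\e(1)$ equals $-\e\int_0^1(1-s)(\sigma'/\sigma)\dd s<0$. Inverting the $2\times2$ matrix $N_\e(s)$ gives, as $s\to1$,
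\[
h_\e(s)^*N_\e(s)^{-1}=\sigma(1,X_1)\Bigl(\frac{-2+o(1)}{1-s},\ \frac{6+o(1)}{(1-s)^2}\Bigr).
\]
So again $\Delta_\e=\infty$ for $\kappa=0$.
\end{example}

In both examples the test with $\kappa_\e=\e^{1/3}$ is ADF and belongs to $\mathcal K_\alpha$, by Theorem~\ref{T2}(a).

\begin{thebibliography}{99}

\bibitem{BA} Ben Abdeddaiem, M. (2016). On goodness-of-fit tests for parametric hypotheses in perturbed dynamical systems using a minimum distance estimator. arXiv:1606.05167.

\bibitem{BDE} Brown, R.L., Durbin, J. and Evans, J.M. (1975). Techniques for testing the constancy of regression relationships over time. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{37} 149--192.

\bibitem{Dar} Darling, D.A. (1955). The Cram\'er--Smirnov test in the parametric case. \emph{Ann. Math. Statist.} \textbf{26} 1--20.

\bibitem{DFM} Diehl, J., Friz, P. and Mai, H. (2016). Pathwise stability of likelihood estimators for diffusions via rough paths. \emph{Ann. Appl. Probab.} \textbf{26} 2169--2192.

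\bibitem{FGGT} Flandoli, F., Giaquinta, M., Gubinelli, M. and Tortorelli, V.M. (2002). On a relation between stochastic integration and geometric measure theory. arXiv:math/0211458.

\bibitem{Kh} Khmaladze, E.V. (1981). Martingale approach in the theory of goodness-of-fit tests. \emph{Theory Probab. Appl.} \textbf{26} 240--257.

\bibitem{KhK} Khmaladze, E.V. and Koul, H.L. (2004). Martingale transforms goodness-of-fit tests in regression models. \emph{Ann. Statist.} \textbf{32} 995--1034.

\bibitem{KK} Kleptsyna, M. and Kutoyants, Yu.A. (2013). On asymptotically distribution free tests with parametric hypothesis for ergodic diffusion processes. arXiv:1305.3382.

\bibitem{K14} Kutoyants, Yu.A. (2014). On score-functions and goodness-of-fit tests for stochastic processes. arXiv:1403.7715.

\bibitem{K15} Kutoyants, Yu.A. (2015). On ADF goodness-of-fit tests for perturbed dynamical systems. \emph{Bernoulli} \textbf{21} 2430--2456. arXiv:1403.7713.

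\bibitem{RY} Revuz, D. and Yor, M. (1999). \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Berlin: Springer.

\bibitem{STZ} Stute, W., Thies, S. and Zhu, L.-X. (1998). Model checks for regression: an innovation process approach. \emph{Ann. Statist.} \textbf{26} 1916--1934.

\end{thebibliography}

\end{document}
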